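\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\ept}{ept}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs of the upper bounds on expected propagation time of probabilistic zero forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In probabilistic zero forcing, the color blue spreads at random along the edges of a connected graph $G$. The expected propagation time $\ept(G)$ is the mean number of steps needed to color $G$ from the best single vertex. Narayanan and Sun proved that $\ept(G)=O\left(r\log\frac nr\right)$ for graphs of order $n$ and radius $r$, and that $\ept(G)\le\frac n2+O(\log n)$. We give short, self-contained proofs of both bounds. Each proof exhibits a function of the blue set whose expectation shrinks by a constant factor at every step. No coupling, Chernoff bound or optional stopping theorem is needed.
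\end{abstract}

\maketitle

\section{Introduction}

Zero forcing is a rule for spreading a color through a graph: each vertex is blue or white, and a blue vertex with just one white neighbor turns that neighbor blue. The rule arose in work on the minimum rank of matrices \cite{AIM} and on the control of quantum systems \cite{BG}. This paper concerns the speed of a randomized version. Throughout, $G=(V,E)$ is a connected graph of order $n\ge3$ and radius $r$, and $\log$ is the natural logarithm.

\subsection{Probabilistic Zero Forcing}

The following process is due to Kang and Yi \cite{KY}. Let $B$ be the current blue set, and let $N[u]$ be the closed neighborhood of $u$. In one step, every $u\in B$ makes an attempt on each of its white neighbors. The attempts are independent, and each attempt by $u$ succeeds with probability
\[
\frac{\abs{N[u]\cap B}}{\deg u}.
\]
If the attempt by $u$ on $y$ succeeds, we say that $u$ \emph{forces} $y$, and $y$ is blue from then on. The \emph{expected propagation time} $\ept(G)$, introduced by Geneson and Hogben \cite{GH}, is the minimum over $v\in V$ of the expected number of steps until all of $V$ is blue, when $v$ is the only blue vertex at the start.

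\subsection{Previous Results}

Geneson and Hogben \cite{GH} showed that $\ept(G)=O(r\log^2 n)$, and Chan et al.\ \cite{Chan} showed that $\ept(G)\le\frac{e}{e-1}n$. Narayanan and Sun sharpened both estimates.

\begin{theorem}[{\cite[Sections 3 and 4]{NS}}]\label{NSthm}
The following hold, with absolute implied constants.
\begin{enumerate}[label=(\alph*)]
\item $\ept(G)=O\left(r\log\frac nr\right)$.
\item $\ept(G)\le\frac n2+O(\log n)$.
\end{enumerate}
\end{theorem}

They also gave examples attaining the order of growth in (a), and proved that $\ept(G)\ge\log_2\log_2(2n)$. We do not revisit these two lower bounds.

Their proof of (a) first treats a star. As in \cite{GH}, it separates the cases of few and many blue leaves, and it then uses the inequalities of Chebyshev, Markov and Chernoff to obtain an exponential tail. A coupling transfers this tail to $G$, and the waiting times along a shortest path are combined through their exponential moments. Their proof of (b) analyzes a seven-step modification of the process, using a case study of separators with one or two vertices and two applications of optional stopping.

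Later papers treat random graphs \cite{EMP} and grids, hypercubes and regular graphs \cite{BMP,HS}. Hu and Sun \cite{HS} track the constants in the proof of (a), but keep its structure. We know of no other proof of either part of Theorem~\ref{NSthm}.

\subsection{Paper Outline}

Section~\ref{prelim} fixes notation and proves the one general tool that we need, a standard drift lemma.

In Section~\ref{radius} we prove Theorem~\ref{NSthm}(a), with an explicit constant. As in \cite{NS}, we follow a shortest path to each vertex and sum over the vertices. The new ingredients are a one-step inequality that holds however many neighbors are blue (Lemma~\ref{onestep}), and a single potential function for the whole path. They replace the analysis of stars, the coupling and the waiting times.

In Section~\ref{size} we prove Theorem~\ref{NSthm}(b). The plan comes from \cite{NS}: start at the most balanced separator, gain two vertices per step while one side is large, and then gain one per step on all sides at once, as measured by an exponential moment. We take the separators to be balls of radius $2$, which removes the case study, and we cover both rates with one potential function.

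\section{Preliminaries}\label{prelim}

\subsection{Definitions}

We write $N_k[v]$ for the set of vertices at distance at most $k$ from $v$, and $B_t$ for the blue set after $t$ steps. When we study a single step, $B$ is the fixed blue set before the step and $B'$ is the random blue set after it.

\subsection{A Tool from Probability Theory}

The next lemma is a form of the multiplicative drift theorem of Doerr, Johannsen and Winzen \cite{DJW}. The tail bound and the proof are those of Doerr and Goldberg \cite{DG}.

\begin{lemma}\label{drift}
Let $U\subseteq V$, $0<\rho<1$ and $A\ge1$. Let $\Phi$ be a nonnegative function on the blue sets reachable from $B_0$, with $\Phi(B_0)\le A$. Suppose that every such set $B$ satisfies $\bE[\Phi(B')]\le\rho\,\Phi(B)$, and that $\Phi(B)\ge1$ whenever $U\not\subseteq B$. Then the first time $\tau$ at which all of $U$ is blue satisfies
\[
\bP(\tau>t)\le A\rho^t\quad(t=0,1,\dots)\qquad\text{and}\qquad \bE[\tau]\le\log_{1/\rho}A+1+\frac1{1-\rho}.
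\]
\end{lemma}

\begin{proof}
If $\tau>t$ then $\Phi(B_t)\ge1$, so $\bP(\tau>t)\le\bE[\Phi(B_t)]\le A\rho^t$. In the sum $\bE[\tau]=\sum_{t\ge0}\bP(\tau>t)$, bound the first $\lceil\log_{1/\rho}A\rceil$ terms by $1$ and the remaining terms by $1,\rho,\rho^2,\dots$.
\end{proof}

\section{Radius bound for general graphs}\label{radius}

This section is devoted to the following form of Theorem~\ref{NSthm}(a).

\begin{theorem}\label{radius-bound}
We have $\ept(G)\le50\,r\log\frac nr$.
\end{theorem}

The first lemma says that, on average, a blue vertex either forces a prescribed neighbor or multiplies the size of its blue neighborhood.

\begin{lemma}\label{onestep}
Let $u$ be a blue vertex with a white neighbor $y$. Put $b=\abs{N[u]\cap B}$ and $b'=\abs{N[u]\cap B'}$. Then
\[
\bE\left[\frac b{b'}\,\mathbf 1_{\{y\notin B'\}}\right]\le\frac23.
\]
\end{lemma}

\begin{proof}
Let $d=\deg u$, $p=b/d$ and $q=1-p$. The vertex $u$ has $d-b$ white neighbors $x\ne y$. Let $I_x$ indicate that $u$ forces $x$, and let $X=\sum_xI_x$, so that $\bE[X]=(d-b)p=qb$. Given $I_x=1$, the mean of $b+X$ is at most $b+1+qb\le3b$. By Jensen's Inequality,
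\[
\bE\left[\frac X{b+X}\right]=\sum_x p\,\bE\left[\frac1{b+X}\,\middle|\,I_x=1\right]\ge\frac{(d-b)p}{3b}=\frac q3.
\]
Now $b'\ge b+X$. Moreover, $y$ stays white only if the attempt by $u$ on $y$ fails, an event of probability $q$ that is independent of $X$. The expectation in the lemma is therefore at most
\[
q\,\bE\left[\frac b{b+X}\right]\le q\left(1-\frac q3\right)\le\frac23.\qedhere
\]
\end{proof}

\begin{lemma}\label{ball}
Let $v\in V$ and $1\le k\le n$. Starting from $\{v\}$, the expected time until all of $N_k[v]$ is blue is at most $\log_{6/5}\left(n(18n/k)^k\right)+7$.
\end{lemma}

\begin{proof}
For each $w\in N_k[v]\setminus\{v\}$, fix a shortest path $v=v_0,v_1,\dots,v_s=w$. Let $B$ be a blue set containing $v$. If $w\in B$, put $\Phi_w(B)=0$. Otherwise, let $i$ be the largest index with $v_i\in B$, let $b=\abs{N[v_i]\cap B}$, and put
\[
\Phi_w(B)=\frac1b\prod_{j=i}^{s-1}(6\deg v_j).
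\]
Since $v_{i+1}$ is white, we have $b\le\deg v_i$, and so $\Phi_w(B)\ge1$.

Take one step from a set $B$ with $w\notin B$, and let $b'=\abs{N[v_i]\cap B'}$. If $v_{i+1},\dots,v_s$ all stay white, then $\Phi_w$ is multiplied by $b/b'$. If one of them turns blue, then $\Phi_w(B')\le\prod_{j=i+1}^{s-1}(6\deg v_j)\le\Phi_w(B)/6$. In both cases,
\[
\Phi_w(B')\le\left(\frac b{b'}\,\mathbf 1_{\{v_{i+1}\notin B'\}}+\frac16\right)\Phi_w(B).
\]
Lemma~\ref{onestep} now gives $\bE[\Phi_w(B')]\le\frac56\Phi_w(B)$. This inequality is trivial when $w\in B$.

To bound the initial value, we use an observation familiar from rumor spreading \cite{FPRU}: no vertex is adjacent to more than three vertices of a shortest path, so $\sum_j\deg v_j\le3n$. By the AM--GM inequality, and because $(18n/x)^x$ is increasing on $[1,n]$,
\[
\Phi_w(\{v\})=\prod_{j=0}^{s-1}(6\deg v_j)\le\left(\frac{18n}s\right)^s\le\left(\frac{18n}k\right)^k.
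\]
Apply Lemma~\ref{drift} with $U=N_k[v]$, $\Phi=\sum_w\Phi_w$, $\rho=\frac56$ and $A=n(18n/k)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius-bound}]
Choose $v$ with $N_r[v]=V$. We have $r\le n/2$, as one sees from a middle vertex of a longest path in a spanning tree. Thus $x=n/r$ is at least $2$, which gives $n=rx\le2^{r-1}x\le x^r$ and $18x\le x^6$. Hence $n(18x)^r\le x^{7r}$, and Lemma~\ref{ball} with $k=r$ yields
\[
\ept(G)\le7r\log_{6/5}x+7\le9r\log_{6/5}x\le50\,r\log\frac nr.\qedhere
\]
\end{proof}

\section{Size bound for general graphs}\label{size}

For Theorem~\ref{NSthm}(b) we need a second one-step inequality.

\begin{lemma}\label{half}
Let $u$ be a blue vertex with at least one blue neighbor and at least one white neighbor, and let $X_u$ be the number of vertices that $u$ forces in the next step. Then $\bE[2^{-X_u}]\le\frac12$.
\end{lemma}

\begin{proof}
Suppose that $u$ has $m\ge1$ white neighbors, and let $b=\abs{N[u]\cap B}\ge2$. Each attempt by $u$ succeeds with probability $p=\frac b{b+m-1}\ge\frac2{m+1}$. Therefore
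\[
\bE[2^{-X_u}]=\left(1-\frac p2\right)^m\le\left(1+\frac1m\right)^{-m}\le\frac12.\qedhere
\]
\end{proof}

For $u\in V$, let $f(u)$ be the order of a largest component of $G-N_2[u]$, with $f(u)=0$ if $N_2[u]=V$. Fix a vertex $v$ that minimizes $f$, put $a=f(v)$, and start the process from $\{v\}$.

\begin{lemma}\label{rates}
Suppose that the process has reached a blue set $B\supseteq N_3[v]$. Let $C$ be the vertex set of a component of $G-N_2[v]$, and suppose that $W=C\setminus B$ is nonempty. Let $X$ be the number of vertices of $W$ that turn blue in the next step. Then $\bE[2^{-X}]\le\frac12$. If $\abs W>n-a$, then $\bE[2^{-X}]\le\frac14$.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices outside $W$ that have a neighbor in $W$. It is nonempty because $G$ is connected. The vertices of $W$ are at distance at least $4$ from $v$, so their neighbors lie in $C$. Thus $D\subseteq C\cap B$, and in particular $\abs W<\abs C\le a$.

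Fix $u\in D$. All neighbors of $u$ lie in $C\cup N_2[v]$, so its white neighbors lie in $W$, and $X\ge X_u$. Also, $u\ne v$, so $u$ has a blue neighbor, namely a vertex that forced it. Lemma~\ref{half} gives the first claim.

Now let $\abs W>n-a$, so that $W$ and $V\setminus W$ both have fewer than $a$ vertices. Every path from $W$ to $V\setminus W$ meets $D$. If $D$ were contained in $N_2[u]$, each component of $G-N_2[u]$ would lie inside $W$ or inside $V\setminus W$. This would give $f(u)<a$, contrary to the choice of $v$. So some $u'\in D$ is at distance at least $3$ from $u$. As $u$ and $u'$ have no common neighbor, $X\ge X_u+X_{u'}$. The two summands are independent, and Lemma~\ref{half} applies to each.
\end{proof}

\begin{theorem}\label{size-bound}
We have $\ept(G)\le\frac n2+O(\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ball} with $k=3$, the set $N_3[v]$ is blue after $O(\log n)$ steps in expectation. We condition on the blue set at the first such moment and bound the remaining time. Put
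\[
g(m)=\min\left\{m,\ \frac{m+n-a}2\right\},
\]
and note that $0\le g(m)\le\frac n2$ for $0\le m\le a$. For each component $C$ of $G-N_2[v]$, let $\Phi_C(B)=2^{g(\abs{C\setminus B})}$ if $C\not\subseteq B$, and let $\Phi_C(B)=0$ otherwise.

We claim that $\bE[\Phi_C(B')]\le\frac12\Phi_C(B)$. We may assume that $m=\abs{C\setminus B}$ is positive. Let $X$ be as in Lemma~\ref{rates}.
\begin{itemize}
\item If $m\le n-a$, then $g(m-X)=g(m)-X$, and $\bE[2^{-X}]\le\frac12$.
\item If $m>n-a$, then $g(m-X)\le g(m)-X/2$, and $\bE[2^{-X/2}]\le\left(\bE[2^{-X}]\right)^{1/2}\le\frac12$.
\end{itemize}
Since $\Phi_C(B')\le2^{g(m-X)}$, the claim holds in both cases.

The sum $\Phi=\sum_C\Phi_C$ is at most $n2^{n/2}$, and it is at least $1$ as long as some vertex is white. By Lemma~\ref{drift} with $U=V$ and $\rho=\frac12$, the expected remaining time is at most $\frac n2+\log_2n+3$.
\end{proof}

\section{Further directions}

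We close with two questions that these proofs do not answer.

\begin{enumerate}
\item Narayanan and Sun conjecture that $\ept(G)\le\frac n2+O(1)$ \cite[Section 5]{NS}. In the proof of Theorem~\ref{size-bound}, the logarithm enters when we color $N_3[v]$ and when we sum over the components of $G-N_2[v]$. Can the starting vertex be chosen so that both costs are absorbed?

\item We made no attempt to optimize the constant $50$ in Theorem~\ref{radius-bound}. What is the best constant in the limit $n/r\to\infty$?
\end{enumerate}

\end{document}
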